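\documentclass[aps,prb,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Chiral spin liquids as exact mean-field ground states\\ of triangular lattice SU($N$) Mott insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical searches indicate that the large-$N$ theory of the triangular lattice SU($N$) Heisenberg antiferromagnet has a chiral spin liquid ground state for $6\le N\le9$. We prove that, for every sufficiently large $N$, the chiral spin liquid with flux $\pi-\pi/N$ is the exact global minimum of the mean-field energy. Bond amplitudes, fluxes and unit cells are all unrestricted, and the periodic minimizer is unique up to gauge transformations and time reversal. States that avoid the chirality of this liquid cost at least $[\pi^2/4-o(1)]N^{-4}$ per site, and the liquid with flux $\pi-\pi/(2N)$ attains this cost. The proof also applies to the square lattice, where it establishes a conjecture of Hermele and Gurarie for all sufficiently large $N$. We close with the limits of the result.
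\end{abstract}
\maketitle

\section{Introduction}

A Mott insulator with $N$ equivalent flavors and one particle per site needs $N$ sites to form a singlet. Local singlets become less effective as $N$ grows, which makes these systems natural hosts for spin liquids. Alkaline-earth atoms in optical lattices realize the required SU($N$) symmetry with $N$ up to ten~\cite{Gorshkov,Taie}.

The standard theoretical tool is the fermionic large-$N$ saddle point~\cite{AM}. Its lowest solution is known rigorously when a dimer or cluster state saturates a bound of Rokhsar's type~\cite{Rokhsar,HG}. The evidence for spin liquids has been numerical. Hermele, Gurarie and Rey found a chiral spin liquid (CSL) on the square lattice~\cite{HGR}. Hermele and Gurarie compared it with cluster states and with a uniform gapless state, and conjectured that it is the ground state for all $N\ge5$~\cite{HG}. (Their parameter $k$ is our $N$.) On the triangular lattice, Yao, Gao and Chen found the CSL with flux $\pi-\pi/N$ to be lowest for $6\le N\le9$, followed by the CSL with flux $\pi-\pi/(2N)$~\cite{YGC}. Such searches cover finitely many unit cells and cannot certify a global minimum.

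A related question concerns free fermions with fixed hopping amplitudes, for which one flux quantum per particle was proposed to be optimal~\cite{HLRW}. Rammal and Bellissard supported this by a semiclassical analysis of uniform fields~\cite{RB}, and Lieb proved it at half filling~\cite{Lieb}. In the spin model the amplitudes are variables too. The energy is concave in them and rewards bond modulation, which is why clusters win at small $N$.

In this work we determine the mean-field ground state for all sufficiently large $N$. The difficulty is that infinitely many states share the first two orders in $1/N$ (Table~\ref{tab}). The proof has to control arbitrary inhomogeneous states beyond those orders, and then exclude even a dilute gas of defects.

\begin{table}[h]
\caption{\label{tab}Uniform flux states. The energy per site, in units of $N\mathcal J$, is $e_n=-3N^{-2}+2\sqrt3\pi N^{-3}-c_n\pi^2N^{-4}+o(N^{-4})$.}
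\begin{ruledtabular}
\begin{tabular}{ccccc}
State & Flux & Filled bands & $c_n$ & Status for large $N$\\ \hline
CSL$_1$ & $\pi-\pi/N$ & 1 of $N$ & $2$ & ground state\\
CSL$_2$ & $\pi-\pi/(2N)$ & 2 of $2N$ & $7/4$ & lowest competing state\\
CSL$_n$ & $\pi-\pi/(nN)$ & $n$ of $nN$ & $(5+n^{-2})/3$ & higher
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:model} introduces the model and states the energy bound. Section~\ref{sec:min} develops the minimization scheme. Section~\ref{sec:res} proves the bound and identifies the ground and competing states. Section~\ref{sec:dis} discusses the scope of the result.

\section{The SU($N$) Heisenberg model in the large-$N$ approximation}
\label{sec:model}

The Hamiltonian is $\mathcal H=J\sum_{\langle rr'\rangle}S_{\alpha\beta}(r)S_{\beta\alpha}(r')$, with $S_{\alpha\beta}=f^\dagger_\alpha f_\beta$ and one fermion per site. Put $\mathcal J=NJ>0$ and $\gamma_{rr'}=\langle f^\dagger_{r'\alpha}f_{r\alpha}\rangle/N$. At a saddle point the spinon hopping is $\chi_{rr'}=-\mathcal J\gamma_{rr'}$, and therefore~\cite{HG,YGC}
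\begin{equation}\label{EMF}
E_{\rm MF}=-N\mathcal J\sum_{\langle rr'\rangle}|\gamma_{rr'}|^2,\qquad 0\le\gamma\le1,\qquad \gamma_{rr}=1/N .
\end{equation}
We call every matrix $\gamma$ obeying these constraints a state, whether or not it is a saddle point.

Write $N\gamma_{rr'}=t_{rr'}U_{rr'}$ with $t\ge0$ and $|U|=1$. Give all triangles the same orientation, and define the Wilson loop and the normalized chirality
\begin{equation}
W_\triangle=N^3\gamma_{12}\gamma_{23}\gamma_{31},\qquad z_\triangle=(N/\pi)\,{\rm Im}\,W_\triangle .
\end{equation}
The flux of $\chi$ is $\pi+\arg W_\triangle$. The state CSL$_n$ has $\arg W_\triangle=\pm\pi/(nN)$ on every triangle, with the lowest $n$ bands filled. Let $t_0$ be the bond amplitude of CSL$_1$, so that $e_1=-3t_0^2/N^2$. We measure the distance from its two chiralities by
\begin{equation}
\mathcal D=\sum_r\min_\pm\sum_{\triangle\ni r}\big|W_\triangle-t_0^3e^{\pm i\pi/N}\big|^2 ,
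\end{equation}
and let $n_\theta$ count the triangles with $\big||z_\triangle|-1\big|\ge\theta$.

\begin{theorem}
Fix $0<\theta<1/4$. There is an $N_0$ such that, for each $N\ge N_0$, there are constants $\kappa_N>0$ and $C_N$ for which every state on an $L\times L$ torus satisfies
\begin{equation}\label{main}
\frac{E_{\rm MF}}{N\mathcal J}\ \ge\ e_1L^2+(1-\theta)\frac{\pi^2}{8N^4}\,n_\theta+\kappa_N\mathcal D-C_NL .
\end{equation}
\end{theorem}

A state on the infinite lattice restricts to a state on any $L\times L$ block. Closing the block into a torus changes only $O(L)$ terms, so Eq.~\eqref{main} covers all states in the thermodynamic limit.

\section{The minimization scheme}
\label{sec:min}

Choose the lattice constant $a$ so that the cell area is $\Omega=\sqrt3a^2/2=2\pi/N$. The spinon density is then $1/2\pi$, and CSL$_1$ has unit magnetic field. Put $\epsilon=a^2$, $\nu=1/(2\pi\sqrt3)$, $x_\pm=\max(\pm x,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants $c,C$ do not depend on $N$ or $L$, and $o(1)$ refers to $N\to\infty$, uniformly in $L$. We may assume $L\ge N$, since smaller tori are absorbed by $C_N$.

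A function is \emph{regular} if it and its derivatives of every order are bounded uniformly in $N$ and $L$. On the lattice, derivatives mean difference quotients.

\subsection{Smoothness of the minimizers}

Write $\gamma_{rr'}=\langle u_r|u_{r'}\rangle/N$ with unit vectors $u_r\in\mathbb C^{L^2+1}$, and put $\Pi_r=|u_r\rangle\langle u_r|$. With Hilbert--Schmidt norms,
\begin{equation}\label{proj}
1-t_{rr'}^2=\tfrac12\|\Pi_r-\Pi_{r'}\|^2,\qquad {\rm Im}\,W_\triangle={\rm Im}\Tr\Pi_1(\Pi_2-\Pi_1)(\Pi_3-\Pi_1).
\end{equation}
The nonzero eigenvalues of $\gamma$ are those of $N^{-1}\sum_r\Pi_r$.

Fix a smooth function $0\le g\le(1-\theta)/64\pi$ that is maximal for $||z|-1|\ge\theta$ and zero for $||z|-1|\le\theta/2$. We drop the constraint $\gamma\le1$ and minimize
\begin{equation}
\mathcal K=\mathcal E+3\Tr(\gamma-1)_+-\frac{\epsilon\Omega}2\sum_\triangle g(z_\triangle)-e^{-N}\mathcal D,\qquad \mathcal E=\nu\sum_{\langle rr'\rangle}(1-t_{rr'}^2),
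\end{equation}
over all unit vectors. Since $E_{\rm MF}/N\mathcal J=(\mathcal E/\nu-3L^2)/N^2$, the theorem follows from
\begin{equation}\label{goal}
\min\mathcal K\ge\mathcal E_0-C_NL,\qquad \mathcal E_0=3\nu(1-t_0^2)L^2 .
\end{equation}

The first step rules out broken bonds and all other structure on the lattice scale. It adapts the loop-filling argument used for harmonic maps~\cite{HKL}.

\begin{lemma}\label{smooth}
For large $N$, every minimizer $\Pi$ of $\mathcal K$ is regular.
\end{lemma}

\begin{proof}
Let $E_n$ be the sum of $1-t^2$ over a hexagon of radius $n$ lattice spacings. Let $\ell_n\le E_n-E_{n-1}$ be the part on its boundary ring. We claim that
\begin{equation}\label{fill}
E_n\le C\sqrt{n\ell_n}+C(an)^2 .
\end{equation}
Choose the phases of the $u_r$ on the ring so that consecutive overlaps are positive, and then spread the final phase mismatch evenly. The mismatch is at most $C\sqrt{n\ell_n}$, so the ring vectors obey $\sum_j|u_j-u_{j+1}|^2\le C\ell_n$.

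If $n\ell_n$ is below a small constant, all ring vectors lie within $1/2$ of one of them, $u_*$, and we set $h=\lceil n/2\rceil$. Otherwise let $u_*$ be a unit vector orthogonal to every $u_r$, and take an integer $h\le\lceil n/2\rceil$ comparable to $\sqrt{n/\ell_n}$. On the $i$th ring inward, $i\le h$, replace $u_r$ by the normalization of $(1-i/h)u_{\bar r}+(i/h)u_*$. Here $\bar r$ is the boundary site nearest to the radial projection of $r$. Further inside, put $u_*$. The new bond sum is at most
\[
C\big[h\ell_n+(n/h)\min(1,n\ell_n)\big]\le C\sqrt{n\ell_n}.
\]
The other terms of $\mathcal K$ rise by at most $C(an)^2$, so minimality gives Eq.~\eqref{fill}.

Suppose $E_{n_0}\ge\omega$. For $n_0<n\le c\sqrt\omega/a$, Eq.~\eqref{fill} yields $1/E_{n-1}-1/E_n\ge c/n$. Summing over $n$ bounds $an_0$ from below. Hence for each $\omega>0$ there is a $\rho_\omega>0$ such that, for large $N$, every disc of radius $\rho_\omega$ has bond sum at most $\omega$.

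Let $\Delta_a$ be the lattice Laplacian. The first-order condition, with subgradients for the nonsmooth terms, says that $\Pi_r$ commutes with $\Delta_a\Pi_r-Z-Z_r$. The operator $0\le Z\le3$ comes from the penalty and is independent of $r$. The operator $Z_r$ is a sum of six bounded multiples of $ig'(z_\triangle)[\Pi_{r'},\Pi_{r''}]$, plus $O(Ne^{-N})$. Together with $\Pi^2=\Pi$ this gives
\begin{equation}\label{EL}
\Delta_a\Pi=[\Pi,[\Pi,Z+Z_r]]-\Pi\Gamma\Pi+(1-\Pi)\Gamma(1-\Pi),\qquad \Gamma_r=\frac2{3\epsilon}\sum_{r'\sim r}(\Pi_{r'}-\Pi_r)^2 .
\end{equation}
Let $M=\max\|\Pi_r-\Pi_{r'}\|/a$, so that $aM\le C\sqrt\omega$. The interior gradient estimate for $\Delta_a$ gives
\[
M\le C\sqrt\omega/\rho+C\rho(M^2+1),\qquad Ca\le\rho\le\rho_\omega .
\]
If $M$ is large we may take $\rho=\omega^{1/4}/M$ and obtain $M\le C\omega^{1/4}M$, which is false for small $\omega$. Thus $M\le C$.

Up to the exponentially small term, the right side of Eq.~\eqref{EL} is a smooth function of $\Pi$ and its first difference quotients. It is bounded, so those quotients are H\"older continuous. The discrete Schauder estimate~\cite{Thomee}, which controls $C^{k+2,1/2}$ norms by the $C^{k,1/2}$ norm of the Laplacian and the supremum norm, now gives all higher bounds by induction. These linear estimates hold for Hilbert-space valued functions, by pairing with unit vectors.
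\end{proof}

\subsection{The spinon Hamiltonian and its continuum limit}

Write the phases $\arg W_\triangle$ of the two triangles in a cell as $\Omega b/2\pm a\alpha$, and put $s=(1-t)/\epsilon$. By Lemma~\ref{smooth} and Eq.~\eqref{proj}, the fields $b$ and $s$ of a minimizer are regular. So is $\alpha/\epsilon$, because the two triangles give the same expression evaluated at neighboring sites. We call any $v=(b,\alpha,t)$ with these properties a \emph{regular configuration}. It is extended periodically to the plane, and $\tr$ denotes the trace per period $\mathbb T$.

Define $H_a\ge0$ by
\[
\langle\psi,H_a\psi\rangle=\frac{2}{3\epsilon}\sum_{\langle rr'\rangle} t_{rr'}|\psi_r-U_{rr'}\psi_{r'}|^2 .
\]
The constraint $\gamma_{rr}=1/N$ gives the identity $\mathcal E=\Tr\gamma H_a+\nu\sum(1-t)^2$. For $0\le\mu\le3$ it follows that
\begin{equation}\label{F}
\mathcal E+3\Tr(\gamma-1)_+\ge\mathcal F-C_NL,\qquad \mathcal F=\nu\sum(1-t)^2+\frac{\mu|\mathbb T|}{2\pi}-\tr(H_a-\mu)_- .
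\end{equation}
The error arises because the Bloch average in $\tr$ twists $O(L)$ bonds.

To each configuration we assign the continuum field
\[
B(x)=\sum_\triangle(\arg W_\triangle)\,a^{-2}w\big((x-x_\triangle)/a\big),
\]
where $x_\triangle$ is the centroid. The Fourier transform $\hat w$ is smooth and radial, with $0\le\hat w\le1$. It equals $1$ near the origin and vanishes for $|q|\ge1$. For a regular configuration, $B$ is regular and differs from $b$ and $z_\triangle$ by $O(a)$. Let $H=\bm p^2$ with $\bm p=-i\nabla-\bm A$ and ${\rm curl}\,\bm A=B$. Let $p_j$, $j=1,2,3$, be the components of $\bm p$ along the bonds.

The cell average of $B$ differs from $b$ by two Fourier multipliers. One acts on $b$ and is $O(\epsilon q^2)$, and the other acts on $\alpha$ and is $O(q)$. The mismatch of cell fluxes is therefore the lattice curl of bond phases of order $a^3$. The remaining mismatch between the two triangles of a cell can be put on their common bond. Thus, in a suitable gauge, $U$ is the parallel transport of $\bm A$ corrected by phases $a^3\lambda_j$ with regular $\lambda_j$. If $\mathsf S$ samples a function on the lattice, Taylor expansion gives
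\begin{equation}\label{X}
H_a\mathsf S\psi=\mathsf S(H+\epsilon X)\psi+O(a^3),\qquad X=-\sum_{j=1}^3\Big(\frac{p_j^4}{18}+\frac23p_js_jp_j+\frac23\{\lambda_j,p_j\}\Big).
\end{equation}
Here and in the next proof, lattice sums carry the weight $\Omega$, and errors are bounded by covariant Sobolev norms of $\psi$.

Fix a smooth bump $\varphi\ge0$ in the unit disc with $\int\varphi=1$. Define the local density $n_f[H](x)=\Tr\varphi(\cdot-x)f(H)$, whose integral over $\mathbb T$ is $\tr f(H)$. We use two standard tools. The first is the diamagnetic bound $C/\tau$ on the heat kernels of $H$ and $H_a$ at time $\tau$. The second is the Helffer--Sj\"ostrand formula~\cite{Davies}, which writes $f(H)$, for $f\in C_c^\infty$, as an integral of $(H-\xi)^{-1}$ against a weight vanishing to any order as ${\rm Im}\,\xi\to0$.

\begin{lemma}\label{compare}
Let $v$ be regular.

(a) If the flux per period is in $2\pi\mathbb Z$, corresponding Bloch eigenvalues of $H_a$ and $H$ below $3$ differ by $O(\epsilon)$.

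(b) For $f\in C_c^\infty$, the difference $n_f[H_a]-n_f[H]$ equals the first-order term of $n_f$ in the perturbation $\epsilon X$, up to $O(a^{5/2})$.
\end{lemma}

\begin{proof}
By Poisson summation, $\mathsf S$ preserves inner products of smooth functions up to any power of $a$. Conversely, suppose that all $H_a^k\psi$ are bounded. Commutators of covariant differences have regular coefficients, so all covariant differences of $\psi$ are bounded. Interpolation in local gauges then gives $\psi=\mathsf S\tilde\psi$, with $\tilde\psi$ linear in $\psi$ and bounded in every Sobolev norm. These facts, Eq.~\eqref{X} and the min--max principle prove (a).

With $G=(H-\xi)^{-1}$, Eq.~\eqref{X} gives $(H_a-\xi)\mathsf S(G-\epsilon GXG)\psi=\mathsf S\psi+O(a^3)$. The error grows only polynomially in $1/|{\rm Im}\,\xi|$. Hence $f(H_a)\mathsf S\psi=\mathsf Sf_\epsilon\psi+O(a^3)$ pointwise, where $f_\epsilon$ is $f(H)$ plus its first-order term.

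A column of the kernel of $f(H_a)$ has bounded $H_a^k$ norms, so it is the sample of a smooth function. By the last identity, that function differs from the corresponding column of $f_\epsilon$ by $O(a^3)$ in a fixed negative Sobolev norm. Both are bounded in all positive norms. Interpolation gives $O(a^{5/2})$ pointwise, which proves (b).
\end{proof}

For a change $V$ of the configuration, put $\beta_V(x)=\sup_y\langle x-y\rangle^{-4}(|V(y)|+|\nabla V(y)|)$.

\begin{lemma}\label{local}
Let $f\in C_c^\infty$ and $k\ge1$. Along $v+\tau V$, as long as $1/2\le t\le3/2$, both $H_a$ and $H$ satisfy $|\partial_\tau^kn_f(x)|\le C_k\beta_V(x)^k$.
\end{lemma}

\begin{proof}
Represent the change of flux in an axial gauge based at $x$. The $k$th derivative of either Hamiltonian is then a form of at most first order in each argument, with coefficients bounded by $[C\langle y-x\rangle^5\beta_V(x)]^k$. Differentiate the Helffer--Sj\"ostrand formula, so that each such form stands between resolvents. Powers of $\langle y-x\rangle$ pass through a resolvent at a cost polynomial in $1/|{\rm Im}\,\xi|$, and are absorbed by $\varphi(\cdot-x)$.

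To bound the trace, write $f(H)=(H+1)^{-3}f_1(H)$ before differentiating. This supplies at least four spare factors $\langle y-x\rangle^{-2}(H+1)^{-1/2}$. Their Schatten 4-norms are uniformly bounded by the diamagnetic inequality.
\end{proof}

These lemmas also construct the uniform states. For $b=1/n$, the Landau levels $(2k+1)/n$ leave a gap around energy $2$. By Lemma~\ref{compare}, $H_a$ has this gap too, with $(1+o(1))/N$ states per site below it. That number is a multiple of $1/(nN)$, so it is exactly $1/N$. Translations and rotations make $N\gamma_{rr'}\bar U_{rr'}$ the same real number $1-\epsilon/4+o(\epsilon)$ on all bonds. The band projector is thus a saddle point, CSL$_n$.

Let $v_\pm=(\pm1,0,t_0)$ be the configurations of CSL$_1$. There $\mathcal F=\mathcal E_0$ for any $\mu$ in the gap, and self-consistency makes $\mathcal F$ stationary in $t$ and $\alpha$. For uniform $b$ near $1$, the lowest band has density $b/2\pi+O(\epsilon)$ and energy density $b^2/2\pi+O(\epsilon)$. These estimates may be differentiated in $b$, by interpolating between Lemmas~\ref{compare}(b) and \ref{local}. We can therefore fix $\mu=2+O(\epsilon)$ so that $\mathcal F$ is also stationary in $b$.

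\subsection{Rigidity in the continuum}

Define
\begin{equation}
\delta=\frac{|\mathbb T|}{2\pi}-\tr(H-2)_-,\qquad \Sigma=\{0,\pm1,\pm\tfrac12,\pm\tfrac13,\dots\}.
\end{equation}
For a constant field $B\ne0$, summing Landau levels gives $\delta/|\mathbb T|=\min_{n\ge0}(1-n|B|)^2/2\pi$, and $\delta=0$ for $B=0$. Constant fields thus have $\delta=0$ exactly when $B\in\Sigma$.

The inequality $\delta\ge0$ is of Berezin--Li--Yau type, and for constant fields it goes back to Ref.~\cite{ELV}. We need it for variable fields and with a local remainder. The completion of the square used below is the one behind the Nussbaum--Szko\l a bound in quantum hypothesis testing~\cite{NS}.

Let $\mathcal N(R,d)$ be the set of $x\in\mathbb T$ for which no $B_0\in\Sigma$ satisfies $|B-B_0|<d$ throughout the disc of radius $R$ about $x$.

\begin{lemma}\label{rigid}
Let $B$ be smooth and periodic, with flux per period in $2\pi\mathbb Z$. Then $\delta\ge0$. If $B$ is regular, the following also hold.

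(a) $|\mathcal N(R,d)|\le C(R,d)\,\delta$.

(b) For any set $\mathcal B\subset\mathbb T$, $\tr 1_{\mathcal B}(H-2)_-\le|\mathcal B|/2\pi+C\mathcal W$, where $\mathcal W$ is the area within unit distance of $\partial\mathcal B$.
\end{lemma}

\begin{proof}
Let $D=p_x+ip_y$, so that $D^*D=H-B$ and $DD^*=H+B$. The coordinate $\mathsf z=(x+iy)/2i$ obeys $[\mathsf z,D]=0$ and $[\mathsf z,D^*]=1$. Duhamel's formula gives
\[
\partial_\tau K_\tau=[\mathsf z,D^*e^{-\tau DD^*}],\qquad K_\tau=\int_0^\tau e^{-uD^*D}e^{-(\tau-u)DD^*}du .
\]
The commutator of $\mathsf z$ with a smooth kernel vanishes on the diagonal. Hence $K_\tau(x,x)$ is independent of $\tau$, and the limit $\tau\to0$ shows that it equals $1/4\pi$.

Put $Y=2-D^*D$ and $Y'=2-DD^*$. In each Bloch fiber, take matrix elements with an eigenvector of $Y$ (eigenvalue $y$) on the left and one of $Y'$ (eigenvalue $y'$) on the right. Sums below include the Bloch average, and $I$ is the overlap matrix.

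The elements of $K_\tau$ are $I$ times the average of $k(E)=\tau e^{-\tau E}$ over the interval between $2-y$ and $2-y'$. By linearity, the operator built in this way from a combination $k$ of exponentials has density $\int_0^\infty k\,dE/4\pi$. This extends to $k=2(2-E)_+$, because $e^Ek$ is a uniform limit of polynomials in $e^{-E}$, and $\sum(e^y+e^{y'})|I||\chi|$ is finite for every bounded periodic function $\chi$. With $m_\pm=y_\pm+y'_\pm$ and $m=m_++m_-$, the average of this $k$ is $m_+^2/m$. Therefore
\begin{equation}\label{id}
\sum\frac{m_+^2}{m}\,I\,\bar\chi=\frac1\pi\int_{\mathbb T}\bar\chi ,
\end{equation}
where $\bar\chi$ on the left denotes the conjugated matrix element. Terms with $m=0$ are read as zero.

Let $P$ project on $H<2$, and let $\bar P=1-P$. We have $\tr Y_+-\tr PY=\tr(Y_+\bar P+Y_-P)$, and likewise for $Y'$. Adding the two identities gives
\[
\sum m_+|I|^2-2\tr(H-2)_-=\sum\big(m_+|\bar P|^2+m_-|P|^2\big)=\sum\frac{m_+m_-|I|^2+|m_-P-m_+\bar P|^2}{m}.
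\]
By Eq.~\eqref{id} with $\chi=1$,
\begin{equation}\label{sos}
2\delta=\sum\frac{|\mathcal R|^2}{m},\qquad \mathcal R=Y_-P+PY'_--Y_+\bar P-\bar PY'_+ .
\end{equation}
In particular, $\delta\ge0$.

To prove (a), define three nonnegative functions:
\begin{gather*}
g_1(x)=[P(Y_-+Y'_-)P](x,x),\qquad g_2(x)=[e^{-H}\bar P(Y_++Y'_+)\bar Pe^{-H}](x,x),\\
g_3(x)=\big|(Y_+P+PY'_+)(x,x)-1/\pi\big| .
\end{gather*}
Equation~\eqref{sos} gives $|\sum\mathcal R\bar T|^2\le2\delta\sum m|T|^2$ for any operator $T$. We make three choices: $T=P\chi P$, $T=e^{-H}\bar P\chi\bar Pe^{-H}$, and the matrix with elements $(m_+/m)\chi$. In each case $\sum m|T|^2\le C\int|\chi|^2$, by the diamagnetic bound and the boundedness of $B$. The three pairings test $g_1$, $g_2$ and the expression inside $g_3$ against $\chi$; for the last, use $(m_+/m)\mathcal R=m_+P-(m_+^2/m)I$ and Eq.~\eqref{id}. It follows that
\begin{equation}\label{gbound}
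\int_{\mathbb T}(g_1^2+g_2^2+g_3^2)\le C\delta .
\end{equation}

Consider a sequence of regular fields for which this integrand tends to zero in $L^1$ on every disc about the origin. Along a subsequence the fields converge smoothly on compact sets. In the radial gauge the resolvents converge strongly. The projectors converge weakly to an operator $0\le P\le1$ that commutes with $H$ and has a smooth kernel. Since $g_1$ and $g_2$ are squared norms, lower semicontinuity gives
\[
Y_-P=Y'_-P=0,\qquad Y_+(1-P)=Y'_+(1-P)=0 .
\]
The vanishing of $g_3$ then gives $(Y_++Y'_+)(x,x)=1/\pi$.

Thus $YP=Y_+$ and $Y'P=Y'_+$ are self-adjoint, so $P$ commutes with $Y-Y'=2B$. Also $P(x,x)>0$ everywhere, since otherwise $(Y_++Y'_+)(x,x)$ would vanish. The relation $[B(x)-B(x')]P(x,x')=0$ now forces $B$ to be constant. Finally, $Y_++Y'_+=2(2-H)P\le2(H-2)_-$ shows that this constant field has $\delta\le0$. It therefore lies in $\Sigma$.

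By this compactness argument there are $R_1$ and $c>0$ such that the integrand of Eq.~\eqref{gbound} has integral at least $c$ over the disc of radius $R_1$ about any point of $\mathcal N(R,d)$. Integrating over those points proves (a).

For (b), choose smooth cutoffs $\chi,\chi'$ with bounded gradients and separated supports. Let $\chi=1$ on $\mathcal B$, and let $\chi'=1$ at distance at least $1$ from $\mathcal B$. Restrict to $n\times n$ periods, at a cost $O(n)$. Replace $\bm A$ by a smooth periodic potential that equals $\bm A$ on the support of $\chi$ and vanishes on that of $\chi'$. Apply $\delta\ge0$ to this field, with the trial state $\chi P\chi+\chi'P_{\rm free}\chi'$, where $P_{\rm free}$ projects on $-\Delta<2$. The localization energy is at most $C\int(|\nabla\chi|^2+|\nabla\chi'|^2)\le C\mathcal W$ per period. Letting $n\to\infty$ gives (b).
\end{proof}

\subsection{Stiffness of the chiral spin liquid}

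Let $0<\eta\le1/4$. Let $f$ be the convolution of $x_-$ with an even bump supported in $[-\eta,\eta]$, cut off smoothly below $-3$. On the spectra that occur, $f-x_-$ is nonnegative, 1-Lipschitz and supported in $[-\eta,\eta]$. Define
\begin{equation}
h_a(x)=\nu\sum_{\langle rr'\rangle}\varphi(r-x)(1-t_{rr'})^2-n_f[H_a-\mu](x)-(\text{the same at }v_\pm),\qquad h_0(x)=\frac1{2\pi}-n_f[H-2](x).
\end{equation}
Expand their integrals at $v_\pm+V$ in the periodic perturbation $V$. The linear terms depend only on the mean of $V$, so they vanish by stationarity. Call the quadratic terms $Q_a[V]$ and $Q_0[V]$. Let $\|V\|_{-1}$ be the $L^2$ norm with Fourier weight $\langle q\rangle^{-1}$.

\begin{lemma}\label{stiff}
For large $N$, $Q_a\ge c\|V\|_{-1}^2$ and $Q_0\le(1+o(1))Q_a$.
\end{lemma}

\begin{proof}
Both forms are diagonal in the wave vector $q$. The transverse current connects the lowest Landau level to level $n$ with squared matrix element $x^ne^{-x}(n-x)^2/(q^2n!)$, where $x=q^2/2$. Second-order perturbation theory gives $Q_0=\Lambda(x)|\hat B|^2/2\pi q^2$, with
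\begin{equation}
\Lambda(x)=1-\sum_{n\ge1}\frac{x^{n-1}e^{-x}(n-x)^2}{n\,n!}=xe^{-x}\Big[2+\sum_{n\ge2}\frac{(n-1)x^n}{n\,(n+1)!}\Big].
\end{equation}
Thus $\Lambda\le1$, and $\Lambda/q^2$ is continuous and positive, including at $q=0$.

First keep $t$ fixed, and represent the flux by bond phases $a\alpha_j$. Put $|\bm\alpha|^2=\frac23\sum_j|\alpha_j|^2$. For fixed $q\ne0$, the lattice perturbation converges on low-energy states to that of the operator $\frac23\sum_j(p_j-\alpha_j)^2$. This operator is a magnetic Laplacian with added potential $\bm A'=\frac23\sum_j\alpha_j\bm e_j$, plus the scalar $|\bm\alpha|^2-|\bm A'|^2$, where $\bm e_j$ are the unit bond vectors. The component $\alpha$ of $V$ is a phase on the shared bond alone. Hence
\[
Q_a\longrightarrow Q_0+|\hat\alpha|^2/9\pi ,
\]
which is positive definite in $(\hat b,\hat\alpha)$. Lemma~\ref{local} makes the forms equicontinuous in $q$, so the convergence is uniform for $|q|\le K$.

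For $|q|\ge K$ in the Brillouin zone, choose the bond phases to be divergence free. The diamagnetic term is $t_0^2|\bm\alpha|^2/2\pi$. The first-order perturbation acts as $e^{iq\cdot r}$ times a combination of covariant differences, with coefficients at most $C|\bm\alpha|$. Summation by parts against $e^{iq\cdot r}$, along a suitable bond direction, gives
\[
\|(H_a+1)^{-1/2}e^{iq\cdot r}\psi\|\le C|q|^{-1}(\|\psi\|+\|\nabla\psi\|).
\]
Second differences are bounded on the lowest band, and the gap is bounded below. The paramagnetic term is therefore at most $C|\bm\alpha|^2/K^2$.

A bond phase contributes opposite fluxes at two centroids a distance $a/\sqrt3$ apart. Hence $|\hat B|\le\frac23\sum_j|q\times\bm e_j||\alpha_j|\le|q||\bm\alpha|$, and so $Q_0\le|\bm\alpha|^2/2\pi$. Also $|\hat b|\le C|q||\bm\alpha|$ and $|\hat\alpha|\le C|\bm\alpha|$. A fixed large $K$ gives the first claim, and letting $K\to\infty$ gives the second.

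Finally, a change $\sigma$ of the amplitudes contributes $\sum_j|\hat\sigma_j|^2/3\pi\epsilon$ through the first term of $h_a$. Its other contributions, including the cross terms, have bounded coefficients. They are absorbed with a relative loss $o(1)$.
\end{proof}

\section{The mean-field results}
\label{sec:res}

\subsection{Proof of the energy bound}

Let $v$ be the configuration of a minimizer of $\mathcal K$. Choose a smooth function $0\le k\le1$ that equals $1$ on $[-2\eta,2\eta]$ and vanishes outside $[-3\eta,3\eta]$. By Lemma~\ref{compare}(a), the traces of $f-x_-$ for $H_a-\mu$ and for $H-2$ differ by at most $C\epsilon\tr k(H-2)$, with $C$ independent of $\eta$. Hence
\begin{equation}\label{split}
\mathcal F-\mathcal E_0\ge\delta+\int_{\mathbb T}h,\qquad h=h_a-h_0-C\epsilon\,n_k[H-2].
\end{equation}
By Lemma~\ref{compare}(b), $h=O(\epsilon)$ for every regular configuration.

Fix $d<\theta/4$. Let $G_\pm$ be the set of points whose unit disc satisfies $|B\mp1|\le d$. Put $G=G_+\cup G_-$ and $\mathcal B=\mathbb T\setminus G$, and let $\mathcal W$ be the area within unit distance of $\partial G$. Near each point of $\partial G$ the field takes a value at distance $d$ from $\Sigma$. Lemma~\ref{rigid}(a) therefore gives
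\begin{equation}\label{wall}
\mathcal W\le C(d)\,\delta .
\end{equation}
The parameters are chosen in the order $\eta$, $d$, $N$.

\emph{The region $\mathcal B$.} Suppose first that $B$ equals a constant $B_0\in\Sigma$. The states below energy $2$ have density $1/2\pi$. Their averages per particle are
\[
\langle p_j\rangle=0,\qquad \langle p_j^2\rangle=\tfrac12,\qquad \langle p_j^4\rangle=\tfrac14(2+B_0^2).
\]
The last follows by averaging $\frac34B_0^2(2l^2+2l+1)$ over the Landau levels $l<1/|B_0|$, and holds for the Fermi sea by continuity. The density of states in $[2-3\eta,2+3\eta]$ is at most $C\eta$, uniformly in $B_0\in\Sigma$.

The first-order term of Lemma~\ref{compare}(b) depends on $s_j$ and $\lambda_j$ through rapidly decaying convolutions. Denote the average over a disc of radius $R$ by a bar. Equation~\eqref{X} then gives
\begin{equation}\label{select}
\frac{\bar h}{\epsilon}=\frac{1-B_0^2}{48\pi}+\frac1{3\pi}\sum_j\overline{(s_j-\tfrac14)^2}+O(\eta)+O_\eta(1/R)+o(1).
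\end{equation}
The shift $\mu-2$ cancels because all these states have the same density.

For $|B_0|\le1/2$ the first term is at least $1/64\pi$. Choose $\eta$ and then $R$ so that the two $O$ terms total less than $\theta/256\pi$. The first-order term depends continuously on $B$ under local convergence, by the resolvent expansion used in Lemma~\ref{local}. Hence there are $R'$ and $d'<d$ such that $\bar h\ge\epsilon(1-\theta/2)/64\pi$ on $\mathcal B\setminus\mathcal N(R',d')$, for large $N$. Replacing $h$ by $\bar h$ in the integral over $\mathcal B$ costs $O(\epsilon\mathcal W)$. With Lemma~\ref{rigid}(a) and Eq.~\eqref{wall}, we obtain
\begin{equation}\label{bad}
\int_{\mathcal B}h\ge\frac{\epsilon(1-\theta/2)}{64\pi}|\mathcal B|-C\epsilon\delta .
\end{equation}

\emph{The region $G$.} Let $\zeta_\pm=\varphi*1_{G_\pm}$ and $V_\pm=\zeta_\pm(v-v_\pm)$. The configurations $v_\pm+\tau V_\pm$, $0\le\tau\le1$, are regular, with bounds independent of $d$. Write $\beta$ for $\beta_{V_\pm}$, and let $Q_a,Q_0$ now denote the sums over both signs. Interpolation with the bounded higher derivatives gives $\beta\le Cd^{1/2}$ for large $N$.

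On each unit cell, interpolation also bounds the $C^1$ norm of $V_\pm$ by $C$ times the $4/5$ power of its local $H^{-1}$ norm. Summing over cells and using Lemma~\ref{stiff}, we find
\begin{equation}\label{interp}
\int_{\mathbb T}\beta^{5/2}\le C\|V_\pm\|_{-1}^2\le CQ_a .
\end{equation}

Let $\varrho(x)$ be the distance to $\partial G$. By Lemma~\ref{local}, the densities $1_{G_\pm}h_0[v]$ and $h_0[v_\pm+V_\pm]$ differ by at most $C\langle\varrho\rangle^{-4}$. Also $\int\langle\varrho\rangle^{-3}\le C\mathcal W$. Use $f\ge x_-$ on $G$, Lemma~\ref{rigid}(b) on $\mathcal B$, and Taylor's formula. This gives
\[
\delta\ge\int_Gh_0-C\mathcal W\ge Q_0-C\sum_\pm\int\beta^3-C\mathcal W\ge Q_0-Cd^{1/4}Q_a-C\mathcal W .
\]
Fix $d$ so that the coefficient of $Q_a$ is at most $1/2$. By Eq.~\eqref{wall}, there is then a $C_1\ge1$ with
\begin{equation}\label{Q0}
Q_0\le C_1\delta+\tfrac12Q_a .
\end{equation}

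We repeat this expansion for $h$, using in addition that $h=O(\epsilon)$. The boundary error is at most $C\min(\epsilon,\langle\varrho\rangle^{-4})$, whose integral is $o(1)\mathcal W$. The third $\tau$ derivative of $h[v_\pm+\tau V_\pm]$ is at most $C\beta^3$. It is also $O(\epsilon^{1/4})$, because the function is $O(\epsilon)$ and its fourth derivative is bounded. It is therefore $o(1)\beta^{5/2}$. The term $n_k$ has no first- or second-order contribution, since $k$ vanishes near the unperturbed spectrum. Equations~\eqref{wall} and \eqref{interp} now give
\begin{equation}\label{good}
\int_Gh\ge Q_a-Q_0-o(1)(Q_a+\delta).
\end{equation}

\emph{Conclusion.} Bound a fraction $1/2C_1$ of $Q_0$ by Eq.~\eqref{Q0}, and the rest by Lemma~\ref{stiff}. Equations~\eqref{split}, \eqref{bad} and \eqref{good} combine to
\begin{equation}\label{final}
\mathcal F-\mathcal E_0\ge c(\delta+Q_a)+\frac{\epsilon(1-\theta/2)}{64\pi}|\mathcal B| .
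\end{equation}
Every triangle with $g(z_\triangle)\ne0$ lies in $\mathcal B$. The $g$ term of $\mathcal K$ is thus at most $\epsilon(1-\theta)|\mathcal B|/64\pi$.

Sites of $G$ away from $\partial G$ contribute at most $C\sum_r|V_\pm(r)|^2\le CN^2Q_a$ to $\mathcal D$. The other sites contribute at most $CN(|\mathcal B|+\mathcal W)$. For large $N$, the term $e^{-N}\mathcal D$ is therefore smaller than the remaining margin in Eq.~\eqref{final}. Together with Eq.~\eqref{F}, this proves Eq.~\eqref{goal} and the theorem. \qed

\subsection{Ground state and lowest competing state}

By Eq.~\eqref{main}, no state has an energy per site below $e_1$, and CSL$_1$ attains $e_1$. Any state that attains it has $\mathcal D=o(L^2)$.

For a periodic state, with any unit cell, this means $\mathcal D=0$. All triangles then have $W_\triangle=t_0^3e^{\pm i\pi/N}$ with a common sign. On each triangle, $t_{12}^2+t_{23}^2+t_{31}^2\ge3t_0^2$ by the arithmetic--geometric mean inequality. Equality of the energies forces $t\equiv t_0$. The state thus has the bond elements of CSL$_1$, up to a gauge transformation, and it minimizes $\tr\gamma(H_a-\mu)$. Because $\mu$ lies in a gap, $\gamma$ is the lowest-band projector. The periodic ground state is unique up to gauge transformations and time reversal.

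For CSL$_n$ with fixed $n$, Eq.~\eqref{X} and the moments preceding Eq.~\eqref{select} give
\[
\frac{\mathcal E}{|\mathbb T|}=\frac1{2\pi}-\frac{\epsilon(5+n^{-2})}{48\pi}+o(\epsilon).
\]
This yields the entries of Table~\ref{tab}. In particular, $e_2-e_1=[\pi^2/4+o(1)]N^{-4}$.

Now consider any state, uniform or not, whose chirality $|z_\triangle|$ stays a fixed distance from $1$ on all triangles. For small $\theta$ it has $n_\theta=2L^2$. By Eq.~\eqref{main}, its energy per site exceeds $e_1$ by at least $[\pi^2/4-o(1)]N^{-4}$. The state CSL$_2$ has $|z_\triangle|=1/2+o(1)$ and attains this value. In this sense it is asymptotically the lowest competing state, and the constant $\pi^2/8$ in Eq.~\eqref{main} is sharp.

\subsection{The square lattice}

Take $\Omega=a^2=2\pi/N$ and $\nu=1/2\pi$, and replace $2/3\epsilon$ by $1/\epsilon$ in $H_a$ and $\Gamma$. Use square rings in Lemma~\ref{smooth} and four-bond Wilson loops, with $z=(N/2\pi)\,{\rm Im}\,W$ and reference values $t_0^4e^{\pm2\pi i/N}$. There is one plaquette per cell, so the variable $\alpha$ is absent.

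Equation~\eqref{X} becomes $X=-\sum_{j=1}^2(p_j^4/12+p_js_jp_j+\{\lambda_j,p_j\})$. The first term of Eq.~\eqref{select} is unchanged, and the second has coefficient $1/2\pi$. Lemma~\ref{stiff} holds with $|\bm\alpha|^2=\sum_j|\alpha_j|^2$, and Lemma~\ref{rigid} does not involve the lattice. The proof therefore gives Eq.~\eqref{main} again, with $e_1=-2t_0^2/N^2$ and with $n_\theta$ counting plaquettes. The CSL with flux $2\pi/N$ is the unique periodic ground state for all sufficiently large $N$, as conjectured in Ref.~\cite{HG}.

\section{Discussion}
\label{sec:dis}

We have shown that the mean-field ground state of the nearest-neighbor SU($N$) antiferromagnet, on both the triangular and the square lattice, is a chiral spin liquid for all sufficiently large $N$. The Hamiltonian is time-reversal invariant, and the chirality arises spontaneously. Three mechanisms cooperate. Bond modulations on the lattice scale are too costly to survive. In the continuum, the field must fill an integer number of Landau levels or vanish. The quartic correction to the spinon dispersion then selects a single filled level.

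The result has two limitations. First, the threshold $N_0$ comes from compactness arguments and is not explicit. The theorem does not certify the particular values $6\le N\le9$ of Ref.~\cite{YGC}, nor the full range $N\ge5$ conjectured in Ref.~\cite{HG}.

Second, it concerns the saddle-point theory. That theory describes the SU($mN$) model with $m$ fermions per site in the limit $m\to\infty$~\cite{HG}, and fluctuations can change the outcome at $m=1$. Exact diagonalization points to color order for SU(7) on the triangular lattice~\cite{GN}. On the honeycomb lattice, variational results find that chiral order is favored once $m\ge2$~\cite{DM}.

For cold-atom experiments, this suggests looking at large $N$ with more than one atom per site. The predicted signature is a uniform three-site chirality, with $W_\triangle=t_0^3e^{\pm i\pi/N}$. The separation from the competing liquid is only of relative order $N^{-2}$, so small further-neighbor or ring exchanges may also matter in practice.

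\end{document}
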